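\documentclass[preprint,12pt]{elsarticle}

\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{microtype}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\Per}{\operatorname{Per}}
\newcommand{\abs}[1]{\left\lvert #1\right\rvert}
\newcommand{\ceil}[1]{\left\lceil #1\right\rceil}

\begin{document}

\begin{frontmatter}

\title{A Short Proof of the Exponential Lower Bound\\
for the Permanent of a Random Bernoulli Matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that a uniformly random $n\times n$ sign matrix $M_n$
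satisfies
\[
\Prob\!\left(\abs{\Per(M_n)}\geq e^{-6n}\sqrt{n!}\right)
\geq 1-O\!\left(\frac{(\log n)^2}{\sqrt n}\right).
\]
This recovers a recent theorem of Chen, with explicit exponents. The proof
follows the permanents of the top left corners of $M_n$. Its tools are the
symmetry of the columns, the Erd\H{o}s--Littlewood--Offord inequality and
Markov's inequality.
\end{abstract}

\end{frontmatter}

\section{Introduction and main results}

Lower bounds for random permanents are harder to obtain than those for random
determinants, because the permanent has no interpretation as a volume. The
basic discrete model is $M_n=(\xi_{ij})_{1\leq i,j\leq n}$, where the
$\xi_{ij}$ are independent and uniform on $\{-1,1\}$. Its permanent
\[
\Per(M_n)=\sum_{\sigma\in\mathbb S_n}\prod_{i=1}^n\xi_{i,\sigma(i)}
\]
is a sum of $n!$ orthonormal random variables, so the natural scale is
$\sqrt{n!}$.

Tao and Vu~\cite{TaoVu2009} proved that $\abs{\Per(M_n)}=n^{n/2+o(n)}$ with
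high probability, and suggested that the factor $n^{o(n)}$ could be improved to
an exponential one. Kwan and Sauermann~\cite{Kwan2022} proved the analogous
$n^{n/2+o(n)}$ estimate for symmetric matrices. Hunter, Kwan and
Sauermann~\cite{HKS2025} showed that every atom of $\Per(M_n)$ is exponentially
small. For Gaussian entries, Koehler and Leung~\cite{KL2026} reached
$\sqrt{n!}$ up to a polynomial factor. For signs, the suggestion of Tao and Vu
was confirmed by Chen.

\begin{theorem}[{\cite[Theorem~1.2]{Chen2026}}]\label{thm:chen}
For some absolute constants $C,c>0$ and all large $n$,
\[
\Prob\!\left(\abs{\Per(M_n)}\geq e^{-Cn}\sqrt{n!}\right)\geq1-n^{-c}.
\]
\end{theorem}

Chen's proof has two phases. The first follows the sum of the squared
permanents of all maximal minors of the exposed rows. It rests on a small-ball
estimate for quadratic forms, obtained from Gaussian randomization and the
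Berry--Esseen theorem, and on the inequalities of Hoeffding and Azuma. The
second is the endgame of Tao and Vu, which builds many large minors with
disjoint complements and carries them through the last rows with the help of
the bounded differences inequality. The argument given here needs neither
phase, and it proves slightly more.

\begin{theorem}\label{thm:main}
There is an absolute constant $C_1$ such that, for every $n\geq2$,
\[
\Prob\!\left(\abs{\Per(M_n)}\geq e^{-6n}\sqrt{n!}\right)
\geq1-C_1\frac{(\log n)^2}{\sqrt n}.
\]
In particular, Theorem~\ref{thm:chen} holds with $C=6$ and any fixed
$0<c<1/2$.
\end{theorem}

As in \cite{Chen2026}, a two-sided estimate follows.

\begin{corollary}
With probability $1-o(1)$,
\[
n^{n/2}e^{-7n}\leq\abs{\Per(M_n)}\leq n^{n/2}e^{-n/3}.
\]
\end{corollary}

\begin{proof}
For the first inequality, use Theorem~\ref{thm:main} and $n!\geq(n/e)^n$. Since
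$\E\Per(M_n)^2=n!$, with probability at least $1-1/n$ we also have
$\abs{\Per(M_n)}\leq\sqrt{n\cdot n!}=n^{n/2}e^{-n/2+O(\log n)}$.
\end{proof}

\subsection*{Proof architecture}

Regard $M_1,M_2,\ldots$ as the top left corners of one infinite array of
independent signs. We study the sequence
\[
P_k:=\abs{\Per(M_k)},\qquad P_0:=1.
\]
When $\Per(M_k)$ is expanded along its last row, $\Per(M_{k-1})$ is one of the
$k$ coefficients. These coefficients are exchangeable, so typically a constant
fraction of them have absolute value at least $P_{k-1}$. The
Erd\H{o}s--Littlewood--Offord inequality then makes $P_k$ at least of order
$\sqrt k\,P_{k-1}$. In Section~\ref{sec:growth} we deduce that the ratios
$P_k/P_{k-1}$, truncated to $[1,n]$, very likely have product at least
$e^{-O(n)}\sqrt{n!}$.

The truncation ignores the steps at which the sequence drops, possibly to zero.
Section~\ref{sec:records} shows that drops are quickly repaired: with high
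probability $P_k$ is the largest of $P_0,\ldots,P_k$. Hence the running maximum
collects nearly all of the truncated ratios, and it ends at $P_n$.

Several ingredients come from earlier work. Lemma~\ref{lem:monotone} is due to
Tao and Vu~\cite{TaoVu2009}, and we include its proof. The contracting
recursion in Section~\ref{sec:records}, with its use of the product
$\prod_s(1-2^{-s})$, is modeled on the recursion for atoms in
\cite[Section~2]{HKS2025}. Following nested corners and showing that defects
get repaired is the method used for the rank by Koml\'os~\cite{Komlos1967} and
by Costello, Tao and Vu~\cite{CTV2006}. Exchangeability of the cofactors is
used, on the Fourier side, in \cite{KL2026}. Truncated one-step ratios appear,
for a different quantity, in \cite{Chen2026}. The simplification comes from
Lemma~\ref{lem:rank} and from working with the running maximum.

\section{Probabilistic preliminaries}

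Let $\cF_k$ be generated by rows $1,\ldots,k$ of the array. For a set $A$ of
$k$ columns, write $X_k(A)$ for the permanent of
$(\xi_{ij})_{i\in[k],\,j\in A}$, and put $X_0(\varnothing)=1$. Thus
$P_k=\abs{X_k([k])}$, and
\begin{equation}\label{eq:expansion}
X_k(A)=\sum_{j\in A}\xi_{kj}\,X_{k-1}(A\setminus\{j\}).
\end{equation}

We need one classical inequality, and recall its derivation from Sperner's
theorem in order to fix the constant.

\begin{theorem}[Erd\H{o}s--Littlewood--Offord \cite{Erdos1945}]\label{thm:ELO}
Let $\lambda\geq0$, and suppose that at least $K\geq1$ of the numbers
$a_1,\ldots,a_k\in\R$ have absolute value at least $\lambda$. For independent
uniform signs $\varepsilon_j$ and every $t>0$,
\[
\Prob\Bigl(\Bigl|\sum_{j=1}^k\varepsilon_ja_j\Bigr|<t\lambda\Bigr)
\leq\frac{\ceil t}{\sqrt K}.
\]
\end{theorem}

\begin{proof}
The event is empty if $\lambda=0$. Otherwise assume by symmetry that
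$a_1,\ldots,a_K\geq\lambda$, and condition on the signs with index above $K$.
The vectors in $\{-1,1\}^K$ that put the sum in a given half-open interval of
length $2\lambda$ form an antichain. By Sperner's theorem there are at most
$\binom{K}{\lfloor K/2\rfloor}\leq2^K/\sqrt K$ of them. Now cover
$(-t\lambda,t\lambda)$ by $\ceil t$ such intervals.
\end{proof}

\section{Growth of the corner permanents}\label{sec:growth}

Fix $n\geq2$. For $1\leq k\leq n$, define the truncated ratio
\[
\rho_k:=\min\bigl\{n,\ \max\{1,\,P_k/P_{k-1}\}\bigr\},
\]
with $\rho_k:=n$ if $P_{k-1}=0$.

\begin{proposition}\label{prop:growth}
With probability at least $1-2^{1-n}$,
\[
\prod_{k=1}^n\rho_k\geq2^{-7n}\sqrt{n!}.
\]
\end{proposition}

\subsection{Counting large cofactors}

For $k\geq1$, let
\[
J_k:=\#\bigl\{j\in[k]:\abs{X_{k-1}([k]\setminus\{j\})}\geq P_{k-1}\bigr\}.
\]
This number is $\cF_{k-1}$-measurable, and $1\leq J_k\leq k$ because $j=k$ is
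always counted. By \eqref{eq:expansion} and Theorem~\ref{thm:ELO},
\begin{equation}\label{eq:one-step}
\Prob(P_k<tP_{k-1}\mid\cF_{k-1})\leq\frac{\ceil t}{\sqrt{J_k}}
\qquad(t>0).
\end{equation}

\begin{lemma}\label{lem:rank}
For all $k,n\geq1$,
\[
\E J_k^{-1/2}\leq\frac2{\sqrt k}
\qquad\text{and}\qquad
\E\prod_{l=1}^nJ_l^{-1/2}\leq\frac{2^n}{\sqrt{n!}}.
\]
\end{lemma}

\begin{proof}
Put $b_j:=\abs{X_{k-1}([k]\setminus\{j\})}$ for $j\in[k]$. Swapping columns $j$
and $k$ preserves the law of the array and turns $J_k$ into
\[
J_{k,j}:=\#\{i\in[k]:b_i\geq b_j\}.
\]
List the $b_j$ in nonincreasing order. If $b_j$ is in position $r$, then
$J_{k,j}\geq r$. Hence
$\sum_jJ_{k,j}^{-1/2}\leq\sum_{r=1}^kr^{-1/2}\leq2\sqrt k$. So, for any random
variable $W\geq0$ that is unchanged by permutations of the first $k$ columns,
\begin{equation}\label{eq:peel}
\E\bigl(J_k^{-1/2}W\bigr)
=\frac1k\sum_{j=1}^k\E\bigl(J_{k,j}^{-1/2}W\bigr)
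\leq\frac2{\sqrt k}\,\E W.
\end{equation}
Taking $W=1$ gives the first bound.

If $l>k$, a permutation of the first $k$ columns fixes $P_{l-1}$ and only
reorders the numbers $X_{l-1}([l]\setminus\{j\})$, $j\in[l]$. It therefore
fixes $J_l$. The second bound follows by applying \eqref{eq:peel} with
$W=\prod_{l=k+1}^nJ_l^{-1/2}$ for $k=1,\ldots,n$ in turn.
\end{proof}

In particular, \eqref{eq:one-step} with $t=1$ shows that drops are rare:
\begin{equation}\label{eq:drop}
\Prob(P_k<P_{k-1})\leq\frac2{\sqrt k}.
\end{equation}

\subsection{Multiplying the ratios}

\begin{proof}[Proof of Proposition~\ref{prop:growth}]
For $1\leq k\leq n$ and every $t>0$,
\[
\Prob(\rho_k<t\mid\cF_{k-1})\leq\frac{2t}{\sqrt{J_k}}.
\]
Indeed, the event is empty for $t\leq1$, the bound follows from
\eqref{eq:one-step} for $1<t\leq n$, and the right side exceeds $1$ for $t>n$.
Define the $\cF_k$-measurable variable $V_k>0$ by
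\[
\rho_k=\frac{\sqrt{J_k}}{2V_k^2}.
\]
Then $\Prob(V_k>v\mid\cF_{k-1})\leq v^{-2}$ for all $v>0$, so
\[
\E(V_k\mid\cF_{k-1})\leq\int_0^\infty\min\{1,v^{-2}\}\,dv=2,
\qquad\text{and hence}\qquad
\E\prod_{k=1}^nV_k\leq2^n.
\]
By Markov's inequality and Lemma~\ref{lem:rank}, each of the bounds
\[
\prod_{k=1}^nV_k\leq4^n,
\qquad
\prod_{k=1}^nJ_k^{-1/2}\leq\frac{4^n}{\sqrt{n!}}
\]
fails with probability at most $2^{-n}$. When both hold,
\[
\prod_{k=1}^n\rho_k\geq\frac{4^{-n}\sqrt{n!}}{2^n\cdot16^n}
=2^{-7n}\sqrt{n!}.\qedhere
\]
\end{proof}

\section{Records}\label{sec:records}

Call $m\geq0$ a \emph{record} if $P_m\geq P_k$ for all $0\leq k\leq m$. Let
$\delta_m$ be the probability that $m$ is not a record. Note that $\delta_0=0$.

\begin{proposition}\label{prop:record}
There is an absolute constant $C_0$ such that, for every $m\geq1$,
\[
\delta_m\leq C_0\frac{\log(2m)}{\sqrt m}.
\]
\end{proposition}

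\subsection{The largest minor}

Fix $m$. For $0\leq k\leq m$, define the $\cF_k$-measurable variable
\[
Y_k:=\max\bigl\{\abs{X_k(A)}:A\subseteq[m],\ \abs A=k\bigr\}.
\]
Since $Y_k\geq P_k$ and $Y_m=P_m$,
\begin{equation}\label{eq:chain}
Y_0\leq Y_1\leq\cdots\leq Y_m\quad\Longrightarrow\quad m\text{ is a record}.
\end{equation}

\begin{lemma}[cf.\ {\cite[Lemma~4.2]{TaoVu2009}}]\label{lem:monotone}
For $0\leq k<m$,
\[
\Prob(Y_{k+1}<Y_k\mid\cF_k)\leq2^{-(m-k)}.
\]
\end{lemma}

\begin{proof}
Given $\cF_k$, pick a set $A$ attaining $Y_k$, and reveal the entries
$\xi_{k+1,j}$ with $j\in A$. For $h\in[m]\setminus A$, \eqref{eq:expansion}
gives
\[
X_{k+1}(A\cup\{h\})=\xi_{k+1,h}X_k(A)+z_h,
\]
where $z_h$ is already determined. For at least one value of $\xi_{k+1,h}$,
this has absolute value at least $\abs{X_k(A)}=Y_k$. The event $Y_{k+1}<Y_k$
requires each of these $m-k$ independent signs to miss such a value.
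\end{proof}

\subsection{A contracting recursion}

\begin{proof}[Proof of Proposition~\ref{prop:record}]
We claim that, for integers $1\leq L<m$,
\begin{equation}\label{eq:recursion}
\delta_m\leq\frac{2L}{\sqrt{m-L}}+2^{-L}+\frac34\,\delta_{m-L}.
\end{equation}
By \eqref{eq:chain}, if $m$ is not a record, then one of the following three
events occurs.

\begin{enumerate}
\item \emph{The index $m-L$ is a record and $m$ is not.} Then $P_k<P_{k-1}$ for
some $m-L<k\leq m$. By \eqref{eq:drop}, this has probability at most
$2L/\sqrt{m-L}$.

\item \emph{The chain $Y_0\leq\cdots\leq Y_{m-L}$ fails.} By
Lemma~\ref{lem:monotone}, this has probability at most
$\sum_{s>L}2^{-s}=2^{-L}$.

\item \emph{The index $m-L$ is not a record and the chain
$Y_{m-L}\leq\cdots\leq Y_m$ fails.} The first condition is
$\cF_{m-L}$-measurable. Given $\cF_{m-L}$, Lemma~\ref{lem:monotone} shows that
the chain holds with probability at least
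\[
\prod_{s=1}^L(1-2^{-s})\geq\frac12\Bigl(1-\sum_{s\geq2}2^{-s}\Bigr)=\frac14.
\]
So this event has probability at most $\frac34\delta_{m-L}$.
\end{enumerate}
This proves \eqref{eq:recursion}.

Now take $L=\ceil{\log_2m}$ and write $g(m):=\log(2m)/\sqrt m$. There is an
absolute $m_0$ such that every $m\geq m_0$ satisfies $1\leq L<m$,
\[
\frac{2L}{\sqrt{m-L}}+2^{-L}\leq4g(m)
\qquad\text{and}\qquad
\frac34\,g(m-L)\leq\frac45\,g(m).
\]
Choose $C_0\geq20$ with $C_0g(m)\geq1$ for $1\leq m<m_0$, so that the
proposition holds for these $m$. For $m\geq m_0$, induction and
\eqref{eq:recursion} give
$\delta_m\leq(4+\frac45C_0)\,g(m)\leq C_0g(m)$.
\end{proof}

\section{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $R_k:=\max\{P_0,\ldots,P_k\}\geq1$, and let $N$ be the number of indices in
$\{0,\ldots,n-1\}$ that are not records. If $k-1$ is a record, then
$R_{k-1}=P_{k-1}$ and
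\[
R_k/R_{k-1}=\max\{1,\,P_k/P_{k-1}\}\geq\rho_k.
\]
Otherwise we still have $R_k/R_{k-1}\geq1\geq\rho_k/n$. Multiplying over
$1\leq k\leq n$ gives
\begin{equation}\label{eq:telescope}
R_n\geq n^{-N}\prod_{k=1}^n\rho_k.
\end{equation}

By Proposition~\ref{prop:record},
$\E N=\sum_{m<n}\delta_m\leq2C_0\sqrt n\log(2n)$. Consider the three statements
\[
n\text{ is a record},\qquad
N\leq\frac n{\log n},\qquad
\prod_{k=1}^n\rho_k\geq2^{-7n}\sqrt{n!}.
\]
By Proposition~\ref{prop:record}, Markov's inequality and
Proposition~\ref{prop:growth}, respectively, the probability that any of them
fails is at most
\[
C_0\frac{\log(2n)}{\sqrt n}+2C_0\frac{\log n\,\log(2n)}{\sqrt n}+2^{1-n}
\leq C_1\frac{(\log n)^2}{\sqrt n}
\]
for an absolute constant $C_1$. When all three hold, \eqref{eq:telescope} and
$2^7<e^5$ yield
\[
\abs{\Per(M_n)}=R_n\geq e^{-n}\,2^{-7n}\sqrt{n!}\geq e^{-6n}\sqrt{n!}.
\qedhere
\]
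\end{proof}

\end{document}
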